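\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ph}{\mathbf{PH}}
\newcommand{\fN}{\mbox{\textsf{\textbf{N}}}}
\newcommand{\fI}{\mbox{\reflectbox{\textsf{\textbf{N}}}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Eb}{\mathbf{b}}
\newcommand{\Ed}{\mathbf{d}}

\title{The Law of the Chiral Persistence Diagram of a Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, in product form, all finite-dimensional distributions of the persistence diagram $\ph_0$, jointly with the chiralities of its bars. The formula holds for a class of random paths that includes Brownian motion with drift and the bridges of one-dimensional diffusions. For Brownian motion with drift we also compute the generating function, by a deformed Ptolemy relation, and the correlation functions of all orders, for nested as well as non-nested bars.
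\end{abstract}

\section{Introduction}

Persistent homology couples the local minima of a univariate function with its local maxima. Each coupled pair is a bar, and each bar has a {\em chirality}: it is an \fN\ if the maximum comes first, and an \fI\ otherwise. For a random function the bars form a marked point process, and the first example in which to look for its law is Brownian motion.

For Brownian motion with drift this process was studied by Baryshnikov \cite{Bar}. He found its intensity, its 2-point correlation function for {\em non-nested} pairs of bars, and the {\em expected} excess of \fN's over \fI's among the bars straddling an interval. He left open the nested pairs, the correlation functions of higher order, and the joint distribution of the two chiralities. On a bounded time interval, Chazal and Divol \cite{CD} found the law of the number of bars straddling one interval. Perez \cite{Per1,Per2} studied this number, and the number of bars longer than a threshold, for wide classes of processes, building on \cite{NP,Pic}. The Brownian tree itself has a recursive Poisson description, by Williams' decomposition \cite{Wil}, but we are not aware of closed formulae for the joint law of its bars.

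In this paper we give such formulae. Here is the simplest instance. Fix levels $h_1<\dots<h_K$, and let $w_{ij}$ be the number of finite bars of Brownian motion with drift that straddle $[h_i,h_j]$. Then
\begin{equation}\label{eq:intro}
\prob(w)=\pi_0\prod_{i=1}^{K-1}\kappa_i^{\,w_{i,i+1}}\prod_{1\le i<j\le K}\binom{w_{ij}+w_{i-1,j+1}}{w_{i-1,j}+w_{i,j+1}},
\end{equation}
where $w_{0j}=w_{i,K+1}=0$, and $\pi_0,\kappa_i$ are explicit constants.

Our main result, Theorem \ref{thm:law}, extends \eqref{eq:intro} to include the chiralities, arbitrary endpoints of the path, and other diffusions, over random or fixed time. The process enters that formula through a single factor; all the other factors are universal. From it we derive the generating function of the diagram (Theorem \ref{thm:ptolemy}) and the joint law of the numbers of \fN's and \fI's (Corollary \ref{cor:joint}). The same argument shows that the chiralities are independent given the diagram (Theorem \ref{thm:coins}). Finally, Theorem \ref{thm:corr} gives the correlation functions of every order for Brownian motion with drift, with no condition on nesting. On non-nested configurations they are permanents. Thus the three questions from \cite{Bar} listed above are answered.

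Several of our tools have precedents. Functions with a given generic barcode were counted by Curry \cite{Cur}; Proposition \ref{prp:count} is his count with boundary conditions and chiralities added. Building a path by inserting short cycles into long ones is familiar from rainflow reconstruction \cite{KD}. It also underlies the slot decomposition of the box-ball system \cite{FG,ABFG}, where the branches of a tree are sorted by length rather than by their two heights. Proposition \ref{prp:uniform} extends to many levels the symmetry of ranks used for two levels in \cite[\S4]{Bar}.

The paper is organized as follows. Section \ref{sec:ph} is deterministic: it relates bars to alternating sequences and to walks on a grid of levels. Section \ref{sec:law} derives the law of the diagram, and Section \ref{sec:chir} draws the consequences for chiralities. In Section \ref{sec:corr} we compute the correlation functions. The Appendix verifies our hypotheses for bridges.

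\section{Persistent Homology and Zigzags}\label{sec:ph}

\subsection{Bars and Chirality}

Let $f$ be a continuous function on $[0,T]$, with $f(0)=a$ and $f(T)=z$. Only the order of times and of heights matters, so we allow $a=-\infty$ and $z=+\infty$, compactifying an infinite time interval when needed. We call $f$ {\em generic} if no two of its local extrema, including one-sided extrema at the ends, have the same value.

For generic $f$ the diagram $\ph_0$ of the sublevel filtration is given by the Elder Rule \cite{EH,Cur}. Let $t$ be an interior local maximum, and $d=f(t)$. Two components of $\{f<d\}$ are adjacent to $t$; let $b$ be the higher of the minima of $f$ over them. Then $(b,d)$ is a {\em finite bar}. It is an \fN\ if $b$ is attained to the right of $t$, and an \fI\ otherwise. There is also one {\em infinite bar}, $(\min f,\infty)$.

A bar $(b',d')$ {\em straddles} $[b,d]$ if $b'\le b<d\le d'$. The number of bars straddling $[b,d]$ is finite, and equals the number of components of $\{f<d\}$ that meet $\{f\le b\}$. For a finite bar $p$, we write $\beta(p)$ for the number of {\em other} bars straddling it, the infinite bar included.

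\subsection{From Bars to Zigzags}

A {\em zigzag} is a sequence of distinct numbers
\[
v_0<u_1>v_1<\dots<u_r>v_r,\qquad r\ge0.
\]
We pad it with $+\infty$ at both ends and view it as a piecewise monotone function, with valleys $v_k$ and peaks $u_k$. It has $r$ finite bars. Its monotone pieces, including the two unbounded ones, are {\em runs}. We say that the zigzag {\em fits} $(a,z)$ if $v_0\le a$ and $v_r\le z$.

\begin{prp}\label{prp:count}
Take finitely many finite bars with prescribed chiralities, and an infinite bar born at or below $\min(a,z)$, all ends being distinct. The number of zigzags that fit $(a,z)$ and have exactly these bars is
\[
\prod_{p=(b,d)\text{ an }\fN}\big(\beta(p)-\ind{b>z}\big)\prod_{p=(b,d)\text{ an }\fI}\big(\beta(p)-\ind{b>a}\big).
\]
In such a zigzag, the range of every run joining a valley and a peak contains a finite bar.
\end{prp}

\begin{proof}
We use induction on the number of finite bars; if there are none, the count is $1$. Let $p=(b,d)$ be a bar that straddles no other bar. By left-right symmetry we may assume that it is an \fN.

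Consider any zigzag with no bar strictly inside $(b,d)$. We claim:

\smallskip
$(*)$ {\em if a component of $\{f<d\}$ reaches below $b$, then its last valley $v$ is below $b$.}
\smallskip

\noindent Otherwise $v$ is preceded by a peak $u<d$. The bar dying at $u$ is then born at or above $v$, so it lies inside $(b,d)$.

Now take a zigzag with the prescribed bars. The component of $\{f<d\}$ containing the valley $b$ contains no peak, as a peak would give a bar inside $p$. So $b$ directly follows $d$, and the entry after $b$ exceeds $d$. By $(*)$, the entry before $d$ is below $b$. Deleting the pair $d,b$ thus leaves an ascending run whose range contains $[b,d]$.

Conversely, inserting $d,b$ into such a run creates the \fN\ bar $p$. It changes no other bar or chirality, because a component adjacent to another peak can contain the valley $b$ only together with the deeper valley at the bottom of the run.

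By $(*)$, the ascending runs of the shorter zigzag that contain $[b,d]$ correspond to the components of $\{f<d\}$ reaching below $b$. There are $\beta(p)$ of them. The insertion keeps the first valley, and changes the last valley only if it uses the last run; in that case it raises the last valley to $b$. So the longer zigzag fits $(a,z)$ exactly when the shorter one does, except that the last run is forbidden if $b>z$. If $b>z$ and the shorter zigzag fits, its last run is indeed one of the $\beta(p)$ candidates. This gives the factor $\beta(p)-\ind{b>z}$. Deleting $p$ changes no other value of $\beta$, and the formula follows.

The last assertion holds because the three runs created by an insertion contain $[b,d]$.
\end{proof}

\subsection{Grids and Walks}\label{ss:grids}

A {\em grid} is a set of levels $-\infty=h_0<h_1<\dots<h_K<h_{K+1}=+\infty$ that contains $a$ and $z$. A birth $b$ lies in {\em column} $i$ if $h_{i-1}<b\le h_i$, and a death $d$ lies in {\em row} $j$ if $h_j\le d<h_{j+1}$. Column $0$ is $\{-\infty\}$, and row $K+1$ is $\{+\infty\}$.

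The {\em cells} are the pairs $(i,j)$ with $1\le i<j\le K$. A finite bar is {\em visible} if its column and row form a cell. We use the following notation:
\begin{itemize}
\item $n^+_{ij}$ and $n^-_{ij}$ are the numbers of \fN's and \fI's in the cell $(i,j)$, and $n_{ij}=n^+_{ij}+n^-_{ij}$;
\item $i_*$ is the column of the infinite bar, so that $h_{i_*}\le\min(a,z)$;
\item $\beta_{ij}$, for $0\le i<j\le K+1$, is the number of bars straddling $[h_i,h_j]$, that is,
\[
\beta_{ij}=\ind{i_*\le i}+\sum_{k\le i,\ l\ge j}n_{kl}.
\]
\end{itemize}

Listing the grid levels visited by $f$, without immediate repetitions, gives a finite nearest-neighbor {\em walk} $S$ from $a$ to $z$. Each term of the walk has its {\em stay}: the time interval from the arrival at that level to the last visit there before the next level is reached. Consecutive stays are joined by {\em passages}.

A term of the walk is a {\em valley} if all its neighbors in the walk are higher, and a {\em peak} if it has two neighbors, both lower. Take the minimum of $f$ over each valley stay and the maximum over each peak stay. These values form the {\em zigzag of $f$}. A valley at $h_i$ has its value in column $i$, and a peak at $h_j$ has its value in row $j$.

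Call a zigzag {\em admissible} if it fits $(a,z)$ and the column of each valley is less than the rows of the adjacent peaks. The zigzag of $f$ is admissible. Conversely, the columns and rows of an admissible zigzag are the valleys and peaks of exactly one walk from $a$ to $z$.

\begin{lem}\label{lem:visible}
A zigzag that fits $(a,z)$ is admissible if and only if all its finite bars are visible. The bars of the zigzag of a generic $f$ are the infinite bar and the visible bars of $f$, with the same chiralities.
\end{lem}

\begin{proof}
A bar is born at or below one of the valleys adjacent to its peak, so admissibility implies visibility. The converse follows from the last assertion of Proposition \ref{prp:count}.

Between the times at which consecutive entries of its zigzag are attained, $f$ stays between these entries. Before the first such time $f\ge v_0$, and after the last one $f\ge v_r$. Hence the Elder Rule treats each peak in the same way for $f$ and for the zigzag.

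It remains to see that every visible bar comes from a peak. Let $t$ be a local maximum of $f$ in row $j$ whose bar is visible. On both sides of $t$, the function reaches $h_{j-1}$ before exceeding $f(t)$. So $t$ lies in a peak stay and is its maximum.
\end{proof}

By the lemma, $\beta_{i,i+1}$ is the number of valleys at levels $\le h_i$ minus the number of peaks at these levels. This is the number of maximal stretches that the walk spends at or below $h_i$. Therefore
\begin{equation}\label{eq:steps}
\#\{\text{steps }h_i\to h_{i+1}\}=\beta_{i,i+1}-\ind{z\le h_i},\qquad
\#\{\text{steps }h_{i+1}\to h_i\}=\beta_{i,i+1}-\ind{a\le h_i}.
\end{equation}

\section{Persistence Diagrams for Exchangeable Paths}\label{sec:law}

\subsection{Exchangeable Paths}

We need only one property of diffusions, a continuous version of Markov exchangeability \cite{DF}.

\begin{dfn}
A random path $f$ with fixed endpoints $a,z$ is {\em exchangeable} if it is almost surely generic and, for every grid, $\prob(S=s)$ depends only on how many times the walk $s$ makes each directed step.
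\end{dfn}

Here are the examples we have in mind.
\begin{itemize}
\item The path $f^m_{a,z}$: standard Brownian motion with drift $m>0$, started at $a$ and stopped at its last visit to $z\ge a$. For $z=+\infty$ it is never stopped. For $a=-\infty$ it is built by concatenating independent first passages from $k$ to $k+1$, $k\in\mathbb Z$.
\item A non-explosive diffusion $dX=\sigma(X)\,dB+\mu(X)\,dt$ on $\Real$, with smooth coefficients and $\sigma>0$, stopped at an almost surely finite first visit to $z$.
\item The bridge of such a diffusion from $a$ to $z$ over a fixed time $T$. A diffusion on $[0,T]$ with a free end is thus exchangeable given $f(T)$.
\end{itemize}
In the first two cases, the strong Markov property shows that $\prob(S=s)$ is a constant times a product of transition probabilities. Genericity is inherited from Brownian motion by a change of scale and time. Bridges are treated in the Appendix.

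We abbreviate $f^m=f^m_{-\infty,+\infty}$. The process of \cite{Bar} is $f^m_{0,+\infty}$, and on $\{0<b<d\}$ its marked diagram has the same law as that of $f^m$. In the chirality computation of \cite[\S4]{Bar} the left end of the path is treated as deeper than all other points; this corresponds to $f^m$.

\subsection{Symmetries}

Let $V_i$ be the number of valleys of the walk at $h_i$, and $U_j$ the number of its peaks at $h_j$. These numbers determine all $\beta_{i,i+1}$, and hence the step counts \eqref{eq:steps}. We write $\pi$ for the common probability of the walks with these step counts, and set $\pi=0$ if there are no such walks.

The {\em type} of $f$ consists of its walk, the order of the valley values within each column, and the order of the peak values within each row. Once the set of valley values and the set of peak values are given, types correspond bijectively to admissible zigzags with these entries.

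\begin{prp}\label{prp:uniform}
For an exchangeable path, each type has probability $\pi/(\prod_iV_i!\prod_jU_j!)$. Given the sets of valley and peak values, the zigzag of $f$ is uniformly distributed over the admissible zigzags with these entries.
\end{prp}

\begin{proof}
Take two types with the same numbers $V_i,U_j$, and let $s,s'$ be their walks (possibly equal). The walks have the same step counts, and so the same number of stays at each level. Match the valleys of $s$ with those of $s'$ by level and rank, and do the same for the peaks. Match the remaining stays by level, and the passages by the step they make.

Refine the grid. A fine walk that induces $s$ is a concatenation of pieces, one for each stay and each passage of $s$. Rearranging the pieces according to the matching is a bijection onto the fine walks that induce $s'$. It preserves the fine step counts, and hence the probabilities. The piece of a stay determines the fine column of the minimum of $f$ over that stay, and the fine row of the maximum.

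Now let the fine grid become dense. We find that the vector of valley and peak values on the event $\{S=s\}$ has the same sub-probability law as the matched vector on $\{S=s'\}$. Restricting to vectors ordered as the types prescribe, we see that both types induce the same measure on the sets of values. Each walk carries $\prod V_i!\prod U_j!$ types, so both claims follow.
\end{proof}

\subsection{Averaging over a Cell}

The cell counts do not determine the numbers $\beta(p)$, which also depend on the order of the bars within columns and rows. The next identity removes this dependence.

Consider $n$ bars in one cell, $C$ {\em column-mates} in the same column and higher rows, and $R$ {\em row-mates} in the same row and lower columns. Order the $n+C$ births in the column uniformly at random. Independently, do the same with the $n+R$ deaths in the row. For a bar $p$ of the cell, let $\gamma(p)$ be the number of the other bars, among these $n+C+R$, that straddle it. We write $(t)_n=t(t+1)\cdots(t+n-1)$.

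\begin{lem}\label{lem:average}
For every $t$,
\[
\ex\prod_{p\text{ in the cell}}\big(t+2\gamma(p)\big)=(t+C+R)_n.
\]
\end{lem}

\begin{proof}
We use induction on $n+C$; the case $n=0$ is trivial. Condition on which bar has the lowest birth in the column.

Suppose it is a column-mate. Then it straddles all $n$ bars. Removing it replaces $(t,C)$ by $(t+2,C-1)$, so the conditional expectation is $(t+C+R+1)_n$.

Suppose it is a bar $p$ of the cell. Then $\gamma(p)$ is the number of row-mates dying above $p$, which is uniform on $\{0,\dots,R\}$. For the other $n-1$ bars, $p$ acts as one more row-mate. Their factors are symmetric in these $R+1$ row-mates, and so are independent of $\gamma(p)$. The conditional expectation is $(t+R)\,(t+C+R+1)_{n-1}$.

The two cases have probabilities $C/(n+C)$ and $n/(n+C)$. It remains to note that
\[
C(t+C+R+n)+n(t+R)=(n+C)(t+C+R).\qedhere
\]
\end{proof}

\subsection{The Law of the Diagram}

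For a cell $(i,j)$ put
\begin{equation}\label{eq:c}
c_{ij}=\beta_{i-1,j}+\beta_{i,j+1}-\ind{h_i>a}-\ind{h_i>z},\qquad
\varepsilon_i=\ind{h_i>a}-\ind{h_i>z}.
\end{equation}

\begin{thm}\label{thm:law}
Let $f$ be an exchangeable path. Fix a grid, an index $i_*$ with $h_{i_*}\le\min(a,z)$, and nonnegative integers $n_{ij}$. Let $\mathcal E$ be the event that the infinite bar is in column $i_*$ and each cell $(i,j)$ holds $n_{ij}$ bars. Then, for all $x_{ij},y_{ij}$,
\begin{equation}\label{eq:law}
\ex\Big[\mathbf 1_{\mathcal E}\prod_{i<j}x_{ij}^{n^+_{ij}}y_{ij}^{n^-_{ij}}\Big]
=\pi\prod_{i<j}\frac1{n_{ij}!}\prod_{r=0}^{n_{ij}-1}\Big((c_{ij}+r)\,\frac{x_{ij}+y_{ij}}2+\varepsilon_i\,\frac{x_{ij}-y_{ij}}2\Big),
\end{equation}
where the products run over the cells, and $\pi$ is the probability of any one walk with the step counts \eqref{eq:steps}. In particular,
\[
\prob(\mathcal E)=\pi\prod_{i<j}\binom{c_{ij}+n_{ij}-1}{n_{ij}}.
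\]
\end{thm}

\begin{proof}
Both sides of \eqref{eq:law} are polynomials, so we may take $x_{ij},y_{ij}>0$. On $\mathcal E$, the number $V_i$ counts the visible and infinite bars in column $i$, and $U_j$ counts the visible bars in row $j$. Fix any distinct values, $V_i$ births in each column $i$ and $U_j$ deaths in each row $j$.

By Proposition \ref{prp:uniform} and Lemma \ref{lem:visible}, the left side of \eqref{eq:law} is $\pi/(\prod V_i!\prod U_j!)$ times a weighted count of zigzags. These are the zigzags with the fixed entries that fit $(a,z)$ and whose bars are placed as $\mathcal E$ prescribes. By Proposition \ref{prp:count}, the zigzags with a given barcode have total weight $\prod_p\omega(p)$, where for $p$ in the cell $(i,j)$
\begin{align*}
\omega(p)&=x_{ij}\big(\beta(p)-\ind{h_i>z}\big)+y_{ij}\big(\beta(p)-\ind{h_i>a}\big)\\
&=\frac{x_{ij}+y_{ij}}2\Big(2\beta(p)-\ind{h_i>a}-\ind{h_i>z}\Big)+\varepsilon_i\,\frac{x_{ij}-y_{ij}}2 .
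\end{align*}

To sum over barcodes, take $n_{ij}$ labeled bars in each cell, together with the infinite bar. Hand out the births within each column, and the deaths within each row, uniformly at random. There are $\prod V_i!\prod U_j!$ outcomes, and each barcode occurs $\prod n_{ij}!$ times. So the left side of \eqref{eq:law} equals
\[
\frac{\pi}{\prod n_{ij}!}\ \ex\prod_p\omega(p),
\]
the expectation being over this assignment.

Choose a nonempty cell $(i,j)$ with the smallest $j-i$. Its bars straddle no bars of other cells. All other bars in its column are in higher rows, and all other bars in its row are in lower columns. Their numbers are
\[
C=\beta_{i,j+1}-\beta_{i-1,j+1},\qquad R=\beta_{i-1,j}-\beta_{i-1,j+1}.
\]
Condition on the relative order of the births, and of the deaths, of the bars outside the cell. This fixes their factors $\omega$. For $p$ in the cell we have $\beta(p)=\beta_{i-1,j+1}+\gamma(p)$, so Lemma \ref{lem:average} applies. Since
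\[
2\beta_{i-1,j+1}+C+R-\ind{h_i>a}-\ind{h_i>z}=c_{ij},
\]
the conditional mean of the product over the cell is the product over $r$ in \eqref{eq:law}, whatever the conditioning.

Now delete the bars of this cell. The other bars remain uniformly ordered, and neither their factors $\omega$ nor the numbers $c_{kl}$ of their cells change. Repeating the argument proves \eqref{eq:law}.
\end{proof}

The grid is arbitrary, so Theorem \ref{thm:law} determines the law of the marked diagram. The process enters only through $\pi$, which depends only on the numbers $\beta_{i,i+1}$. This gives an exact universality statement.

\begin{cor}\label{cor:univ}
Given the numbers $\beta_{i,i+1}$, $0\le i\le K$, the joint law of all $n^\pm_{ij}$ is the same for all exchangeable paths from $a$ to $z$.\qed
\end{cor}

\subsection{Brownian Motion with Drift}

\subsubsection{Windings around all intervals}
Introduce the bracket
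\[
\br{u,v}=\frac{\sinh m(v-u)}m,\qquad
\br{-\infty,v}=e^{mv},\quad \br{u,+\infty}=e^{-mu},\quad \br{-\infty,+\infty}=2m,
\]
and write $\ell_{ij}=\br{h_i,h_j}$. The bracket satisfies Ptolemy's relation
\[
\ell_{i-1,j+1}\,\ell_{ij}=\ell_{i-1,j}\,\ell_{i,j+1}-\ell_{i-1,i}\,\ell_{j,j+1}.
\]

Since $e^{-2mf^m}$ is a local martingale, the walk of $f^m$ steps up from $h_i$ with probability
\[
p_i=\frac{e^{-2mh_{i-1}}-e^{-2mh_i}}{e^{-2mh_{i-1}}-e^{-2mh_{i+1}}}\quad(2\le i\le K),\qquad p_1=1.
\]
Put
\begin{equation}\label{eq:kappa}
\pi_0=p_1\cdots p_K,\qquad
\kappa_i=p_i(1-p_{i+1})=\frac{\ell_{i-1,i}\,\ell_{i+1,i+2}}{\ell_{i-1,i+1}\,\ell_{i,i+2}}.
\end{equation}

\begin{cor}\label{cor:field}
For $f^m$, the numbers $w_{ij}=\beta_{ij}-1$ have the joint law \eqref{eq:intro}.
\end{cor}

\begin{proof}
Here $i_*=0$, and $\pi=\pi_0\prod\kappa_i^{w_{i,i+1}}$ by \eqref{eq:steps}. Moreover $c_{ij}-1=w_{i-1,j}+w_{i,j+1}$ and $c_{ij}+n_{ij}-1=w_{ij}+w_{i-1,j+1}$.
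\end{proof}

Each factor of \eqref{eq:intro} involves at most four adjacent entries, so the array $w$ is a Markov random field. Its edge $(w_{i,i+1})$ is the classical Markov chain of crossing numbers \cite{Kni}.

\subsubsection{The generating function}
Assign weights $x_{ij},y_{ij}\in(0,1]$ to the cells, and let $\zeta_{ij}=(x_{ij}+y_{ij})/2$. Define $\tau_{ij}$, for $0\le i<j\le K+1$, by $\tau_{ij}=\ell_{ij}$ when $j-i\le2$, and by
\begin{equation}\label{eq:ptolemy}
\tau_{i-1,j+1}\,\tau_{ij}=\tau_{i-1,j}\,\tau_{i,j+1}-\zeta_{ij}\,\ell_{i-1,i}\,\ell_{j,j+1},\qquad 1\le i<j\le K.
\end{equation}
This is the rule of a frieze pattern \cite{Cox}, with the weights as coefficients.

\begin{thm}\label{thm:ptolemy}
All $\tau_{ij}$ are positive, and for $f^m$
\begin{equation}\label{eq:gf}
\ex\prod_{i<j}x_{ij}^{n^+_{ij}}y_{ij}^{n^-_{ij}}=\pi_0\prod_{i<j}\big(1-\zeta_{ij}q_{ij}\big)^{-x_{ij}/\zeta_{ij}},
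\qquad q_{ij}=\frac{\ell_{i-1,i}\,\ell_{j,j+1}}{\tau_{i-1,j}\,\tau_{i,j+1}}.
\end{equation}
If chiralities are ignored, this reduces to
\[
\ex\prod_{i<j}\zeta_{ij}^{\,n_{ij}}=\frac{2m}{\tau_{0,K+1}}.
\]
\end{thm}

\begin{proof}
For $f^m$ we have $\varepsilon_i=1$ and
\[
A_{ij}:=c_{ij}-1=\sum_{k\le i,\ l\ge j}\big(\ind{k<i}+\ind{l>j}\big)\,n_{kl}.
\]
By Theorem \ref{thm:law}, the left side of \eqref{eq:gf} is
\[
\pi_0\sum_{(n_{ij})}\ \prod_{i<j}\frac{(A_{ij}+x_{ij}/\zeta_{ij})_{n_{ij}}}{n_{ij}!}\,\big(\zeta_{ij}\,\kappa_i\cdots\kappa_{j-1}\big)^{n_{ij}}.
\]
Sum over the $n_{ij}$ in order of increasing $j-i$, using $\sum_n (t)_nX^n/n!=(1-X)^{-t}$. The summation for $(i,j)$ produces a factor $(1-\zeta_{ij}\tilde q_{ij})^{-A_{ij}-x_{ij}/\zeta_{ij}}$. Its part with exponent $-A_{ij}$ is absorbed into the geometric factors of the larger cells. Hence
\begin{equation}\label{eq:qrec}
\tilde q_{ij}=\kappa_i\cdots\kappa_{j-1}\prod_{i\le k<l\le j}\big(1-\zeta_{kl}\tilde q_{kl}\big)^{-\ind{k>i}-\ind{l<j}},
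\end{equation}
where the factor with $(k,l)=(i,j)$ equals $1$. All terms are positive and the total is at most $1$. So each series converges, and $\zeta_{ij}\tilde q_{ij}<1$. This proves \eqref{eq:gf} with $\tilde q$ in place of $q$.

To identify $\tilde q$, set
\[
\tau^0_{ij}=\ell_{i,i+1}\prod_{k=i+1}^{j-1}\frac{\ell_{k-1,k+1}}{\ell_{k-1,k}},\qquad
\tilde\tau_{ij}=\tau^0_{ij}\prod_{i<k<l<j}\big(1-\zeta_{kl}\tilde q_{kl}\big)>0.
\]
Then $\tau^0_{i-1,j+1}\tau^0_{ij}=\tau^0_{i-1,j}\tau^0_{i,j+1}$, and by \eqref{eq:kappa} the product $\kappa_i\cdots\kappa_{j-1}\,\tau^0_{i-1,j}\,\tau^0_{i,j+1}$ telescopes to $\ell_{i-1,i}\,\ell_{j,j+1}$. These two identities and \eqref{eq:qrec} give
\[
\frac{\tilde\tau_{i-1,j+1}\,\tilde\tau_{ij}}{\tilde\tau_{i-1,j}\,\tilde\tau_{i,j+1}}=1-\zeta_{ij}\tilde q_{ij},\qquad
\tilde q_{ij}=\frac{\ell_{i-1,i}\,\ell_{j,j+1}}{\tilde\tau_{i-1,j}\,\tilde\tau_{i,j+1}}.
\]
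So $\tilde\tau$ satisfies \eqref{eq:ptolemy}. It equals $\ell_{ij}$ for $j-i\le2$, and therefore $\tilde\tau=\tau$ and $\tilde q=q$.

For $x=y=\zeta$, the right side of \eqref{eq:gf} is $\pi_0\tau^0_{0,K+1}/\tau_{0,K+1}$. At $\zeta\equiv1$ this equals $1$, while $\tau=\ell$ by Ptolemy's relation. Hence $\pi_0\tau^0_{0,K+1}=\ell_{0,K+1}=2m$.
\end{proof}

In particular, take any $k$ intervals with their ends on the grid, and a variable for each. Let $\zeta_{ij}$ be the product of the variables of the intervals contained in $[h_i,h_j]$. Then \eqref{eq:ptolemy} yields the joint generating function of the numbers of finite bars straddling these intervals, in $O(k^2)$ operations.

\section{Chiralities}\label{sec:chir}

\subsection{Joint Law of the \fN's and \fI's}

Dividing \eqref{eq:law} by its value at $x=y=1$ leaves a product of linear factors.

\begin{cor}\label{cor:bernoulli}
For an exchangeable path, given $i_*$ and all $n_{ij}$, the numbers $n^+_{ij}$ are independent. Each is distributed as a sum of independent Bernoulli variables with means
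\[
\frac12+\frac{\varepsilon_i}{2(c_{ij}+r)},\qquad r=0,\dots,n_{ij}-1.
\]
\end{cor}

For $f^m$ and a single interval ($K=2$) we have $c_{12}=\varepsilon_1=1$. The conditional mean of $n^+_{12}-n^-_{12}$ is then $1+1/2+\dots+1/n_{12}$, which is the chirality theorem of \cite[\S4]{Bar}. The case $K=2$ of Theorem \ref{thm:ptolemy} gives the unconditional joint law.

\begin{cor}\label{cor:joint}
Let $n^+$ and $n^-$ count the \fN's and \fI's of $f^m$ that straddle an interval of length $\Delta$, and let $q=e^{-2m\Delta}$. Then
\[
\ex\, x^{n^+}y^{n^-}=(1-q)\Big(1-q\,\frac{x+y}2\Big)^{-2x/(x+y)}.
\]
\end{cor}

\begin{rem}
By analytic continuation we may put $x=e^{i\theta}$, $y=e^{-i\theta}$, with $\theta=t\sqrt{1-q}$. As $\Delta\to0$, the right side tends to $1/(1+t^2/2)$. So $\sqrt{2m\Delta}\,(n^+-n^-)$ converges to a symmetric Laplace law. For short intervals, the fluctuations of the excess are thus much larger than its mean $-\log(1-q)$.
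\end{rem}

\subsection{Chiralities Given the Diagram}

\begin{thm}\label{thm:coins}
Let $f$ be an exchangeable path from $a$ to $z$. Given the whole unmarked diagram, the chiralities of the finite bars are independent, and the bar $p=(b,d)$ is an \fN\ with probability
\[
\frac{\beta(p)-\ind{b>z}}{2\beta(p)-\ind{b>a}-\ind{b>z}}.
\]
\end{thm}

\begin{proof}
Fix a grid, and condition on the visible bars and the infinite bar. By Proposition \ref{prp:uniform} and Lemma \ref{lem:visible}, the zigzag is uniform among those that have these bars and fit $(a,z)$. A finite bar straddling a visible bar is visible, so $\beta(p)$ is the same for $f$ and for its zigzag. Proposition \ref{prp:count} now gives the stated product law for the visible bars.

Take increasing grids with dense union. Every finite bar eventually becomes visible, and the conditioning $\sigma$-fields increase to that of the diagram. The claim follows by martingale convergence.
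\end{proof}

Thus only the bars born between $f(0)$ and $f(T)$ are biased. For a diffusion bridge with $a=z$, whatever its drift, the chiralities are fair coins independent of the diagram.

\section{Itineraries and Correlation Functions for $\ph_0$}\label{sec:corr}

We now consider $f^m_{a,z}$ with finite $a\le z$. This covers infinite endpoints too. Indeed, by the Elder Rule, the part of the path before its first visit to $a$ does not affect the bars with $b>a$, and the part after its last visit to $z$ does not affect the bars with $d<z$. So an infinite endpoint can be replaced by a finite one beyond all the heights considered.

From here on, a bar $p$ includes its chirality. The {\em correlation function} $\rho_n(p_1,\dots,p_n)$ is the density, with respect to $\prod_k db_k\,dd_k$, of the expected number of ordered $n$-tuples of distinct finite bars with the given chiralities.

Call a configuration {\em regular} if its $2n$ heights differ from each other and from $a$ and $z$. Almost surely, the local extrema of Brownian motion have distinct values and avoid any fixed level. So almost surely all tuples of distinct bars are regular.

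\subsection{Itineraries}

Around its two critical points, the path crosses the range of a bar three times, in the shape of the letter \fN\ or \fI. We therefore give each bar four {\em posts}. Their heights, in order, are $b,d,b,d$ for an \fN, and $d,b,d,b$ for an \fI. The end of the path may cut short the last crossing of an \fN, and the start may cut short the first crossing of an \fI.

\begin{dfn}
An {\em itinerary} of $(p_1,\dots,p_n)$ is obtained as follows. Delete the first posts of some of the \fI's and the last posts of some of the \fN's (possibly none). Shuffle the remaining posts into one sequence, keeping their order within each bar. Put $a$ at the beginning and $z$ at the end.

A {\em leg} is a pair of consecutive terms. A bar is {\em open} on the legs that come after its first post and before its last one; a deleted post imposes no condition. The {\em window} of a leg is the intersection of the intervals $(b_k,d_k)$ of the open bars, or $\Real$ if no bar is open.
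\end{dfn}

A leg between heights $u$ and $v$, with window $W$, has weight $g_W(u,v)$, where
\begin{equation}\label{eq:g}
g_\Real(u,v)=\frac{e^{-m|u-v|}}{2m},\qquad
g_{(w_-,w_+)}(u,v)=\frac{\br{w_-,\min(u,v)}\,\br{\max(u,v),w_+}}{\br{w_-,w_+}}.
\end{equation}
We adopt two conventions. {\em A bracket with equal arguments is replaced by $1$.} The weight is $0$ if $W$ is empty, or if $u$ or $v$ lies outside the closure of $W$.

\begin{thm}\label{thm:corr}
For every $n\ge1$, the marked diagram of $f^m_{a,z}$ has the correlation function
\begin{equation}\label{eq:corr}
\rho_n(p_1,\dots,p_n)=\frac1{g_\Real(a,z)}\sum_{\text{itineraries}}\ \prod_{\text{legs}}g_W(u,v)
\end{equation}
on the set of regular configurations.
\end{thm}

\begin{proof}
Let $S$ be the walk of $f=f^m_{a,z}$ on the levels $a+\delta\mathbb Z$, where $\delta\to0$ through values for which $z$ is a level.

{\em Step 1: bars and sojourns.} For levels $b<d$, a {\em sojourn} is a maximal stretch of $S$ within $[b,d]$. It corresponds to a component $J$ of $\{b-\delta<f<d+\delta\}$. We single out two kinds.
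\begin{itemize}
\item An \fN-sojourn is entered from below, visits $d$ and later $b$, and either is left upwards or contains the end of $S$.
\item An \fI-sojourn is entered from above or contains the start of $S$, visits $b$ and later $d$, and is left downwards.
\end{itemize}

In an \fN-sojourn, let $t$ maximize $f$ between the entrance and the first visit to $b$ that follows a visit to $d$. The component of $\{f<f(t)\}$ to the left of $t$ reaches $b-\delta$. The component to the right reaches $b$ and lies in $J$. So $t$ gives an \fN\ in the square $(b-\delta,b]\times[d,d+\delta)$. In the same way, the maximum of $f$ over the part of an \fI-sojourn after its first visit to $b$ gives an \fI\ in that square. The bar determines $b$, $d$ and $J$, so this map from sojourns to bars is injective.

Conversely, fix a bar $(b^\circ,d^\circ)$, say an \fN, with its maximum at $t$. Let $\alpha$ be the last visit to $b^\circ$ before $t$. Let $\alpha'$ be the first return to $d^\circ$ after $t$, or $T$ if there is none. On $[\alpha,\alpha']$ the path stays in $[b^\circ,d^\circ]$, and visits $d^\circ$ and later $b^\circ$. By genericity it goes below $b^\circ$ immediately before $\alpha$, and, if $\alpha'<T$, above $d^\circ$ immediately after $\alpha'$. For small $\delta$ there is thus an \fN-sojourn belonging to the square that contains the bar, and this square contains no other bar. So the bar is in the image of our map. The case of an \fI\ is symmetric.

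Let $\phi$ be a continuous function with compact support in the set of regular configurations. By the above, the sum of $\phi$ over $n$-tuples of \fN- and \fI-sojourns converges almost surely to its sum over $n$-tuples of bars. By injectivity it is bounded by $\|\phi\|_\infty M^n$, where $M$ is the number of bars in a fixed compact subset of $\{b<d\}$. Such a set is covered by finitely many quadrants, whose contents have geometric tails by the strong Markov property. So $\ex M^n<\infty$, and the expectations converge as well.

{\em Step 2: weights of walks.} The unstopped walk steps up and down with probabilities $\lambda e^{\pm m\delta}$, where $\lambda=1/(2\cosh m\delta)$. The difference between the numbers of up and down steps of $S$ is fixed. Hence $\prob(S=s)$ is proportional to $\lambda^{|s|}$, where $|s|$ is the number of steps.

Let $\Gamma_W(u,v)$ be the sum of $\lambda^{|s|}$ over the walks from $u$ to $v$ that stay in $W$. Here $W$ is $\Real$ or a bounded open interval whose ends are levels. For $u,v\in W$,
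\begin{equation}\label{eq:green}
\Gamma_W(u,v)=\frac{g_W(u,v)}{\lambda\,\br{0,\delta}}.
\end{equation}
Indeed, as functions of $u$, extended by zero outside $W$, both sides are bounded solutions of $\Gamma(u)=\ind{u=v}+\lambda\Gamma(u-\delta)+\lambda\Gamma(u+\delta)$ in $W$. Such a solution is unique, since $2\lambda<1$.

{\em Step 3: counting sojourns.} An \fN-sojourn is specified by four marked steps,
\[
b-\delta\to b,\qquad d-\delta\to d,\qquad b+\delta\to b,\qquad d\to d+\delta,
\]
between which the walk stays in the open intervals $(b-\delta,d)$, $(b,d+\delta)$ and $(b-\delta,d+\delta)$, respectively. These steps are the entrance, the first arrival at $d$, the next arrival at $b$, and the exit. The last step is absent if the sojourn contains the end of $S$. For an \fI-sojourn the description is reflected vertically, and it is the first step that may be absent.

Fix a configuration of levels in the support of $\phi$, with $\delta$ small. The marked steps of $n$ sojourns then occur at distinct times, and their order is an itinerary. Suppose it has $P$ posts. Cutting the walk at the marked steps leaves $P+1$ walks with prescribed ends $u',v'$. Each is confined to an interval $W'$ and is otherwise arbitrary. Here $u'$, $v'$ and the ends of $W'$ are within $\delta$ of $u$, $v$ and the ends of $W$ for the corresponding leg.

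If some leg has weight $0$, there are no such walks. Otherwise, by \eqref{eq:green}, the expected number of tuples of sojourns with this itinerary is
\[
\frac{\lambda^P\prod\Gamma_{W'}(u',v')}{\Gamma_\Real(a,z)}=\br{0,\delta}^{-P}\,\frac{\prod g_{W'}(u',v')}{g_\Real(a,z)}.
\]

By regularity, an end of a leg lies on the boundary of $W$ exactly when it is a post of a bar open on that leg. The corresponding discrete end is then at distance $\delta$ from the boundary of $W'$. It contributes the bracket $\br{0,\delta}$, where \eqref{eq:g} has the conventional $1$. This happens once for each first or last post, and twice for each of the $2n$ middle posts, so $P+2n$ times in all. The remaining factors converge uniformly on the support of $\phi$.

Summing over itineraries, we find that the expected number of tuples is $\delta^{2n}$ times the right side of \eqref{eq:corr}, up to a uniform error $o(\delta^{2n})$. So the expectations in Step 1 are Riemann sums converging to the integral of $\phi$ against \eqref{eq:corr}.
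\end{proof}

In the rest of this section the path is $f^m$, so no posts are deleted. Let $\iota_k$ and $o_k$ be the heights of the first and last posts of $p_k$. Thus $(\iota_k,o_k)$ is $(b_k,d_k)$ for an \fN, and $(d_k,b_k)$ for an \fI. A single bar has one itinerary, which gives
\begin{equation}\label{eq:rho1}
\rho_1(p)=\frac{e^{m(o-\iota)}}{2m\br{b,d}^3}=\frac{m^2e^{\pm m\Delta}}{2\sinh^3m\Delta},\qquad\Delta=d-b,
\end{equation}
with the sign $+$ for an \fN. The sum of the two values is the intensity $\mu(\Delta)$ found in \cite{Bar}.

\subsection{Non-nested Bars}

\begin{cor}\label{cor:perm}
For $f^m$ and a regular configuration with $b_1<\dots<b_n$ and $d_1<\dots<d_n$,
\[
\rho_n(p_1,\dots,p_n)=\operatorname{per}(L)\prod_k\rho_1(p_k),\qquad
L_{jk}=\begin{cases}1,&j\le k,\\ e^{-2m(o_j-\iota_k)},&j>k,\end{cases}
\]
where $\operatorname{per}$ denotes the permanent.
\end{cor}

\begin{proof}
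Take an itinerary of nonzero weight, and suppose that $p_k$ opens while $p_j$ is open. Then $\iota_k\in(b_j,d_j)$. As the bars are not nested, the other end of $p_k$ is outside $[b_j,d_j]$, so $p_j$ closes before the second post of $p_k$. Symmetrically, $o_j\in(b_k,d_k)$, and $p_k$ opens after the third post of $p_j$.

Thus the bars follow one another in some order $\sigma_1,\dots,\sigma_n$. Only consecutive bars can overlap, and the overlaps at different junctions can be chosen independently. An overlap of $p_j$ with its successor $p_k$ is possible exactly when $\iota_k-o_j$ and $k-j$ have opposite signs.

Without an overlap, the three legs from the third post of $p_j$ to the second post of $p_k$ have total weight $g_\Real(o_j,\iota_k)/(\br{b_j,d_j}\br{b_k,d_k})$. With an overlap, \eqref{eq:g} gives the same expression with $g_\Real(o_j,\iota_k)$ replaced by $\sinh(m|o_j-\iota_k|)/m$. Now
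\[
\frac{e^{-mt}}{2m}+\frac{\sinh mt}m=\frac{e^{mt}}{2m}.
\]
So in all cases the junction contributes $e^{-m(\iota_k-o_j)}L_{jk}/(2m)$, besides the factors $\br{b,d}^{-3}$ of the bars. The first and last legs, divided by $g_\Real(a,z)$, contribute $e^{-m(\iota_{\sigma_1}-o_{\sigma_n})}/(2m)$. Comparing with \eqref{eq:rho1},
\[
\rho_n=\prod_k\rho_1(p_k)\sum_\sigma\prod_{r=1}^{n-1}L_{\sigma_r\sigma_{r+1}}.
\]

Cut the word $\sigma$ before each of its left-to-right maxima, and close each piece into a cycle. This is Foata's bijection from words to permutations. The links it removes and the links it adds all have $j\le k$, and so have weight $1$. Hence the sum is $\operatorname{per}(L)$.
\end{proof}

Take $n=2$, sum over the chiralities, and subtract $\mu(\Delta_1)\mu(\Delta_2)$. This gives the covariance density
\[
\mu(\Delta_1)\mu(\Delta_2)\,\frac{4e^{-2m(d_2-b_1)}}{(1+e^{-2m\Delta_1})(1+e^{-2m\Delta_2})},
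\]
which is the 2-point function of \cite[\S5]{Bar}.

\subsection{A Nested Pair}

\begin{cor}\label{cor:nested}
Let $b_1<b_2<d_2<d_1$. Put $\nu=2$ if the two chiralities agree, and $\nu=1$ otherwise. Then, for $f^m$,
\begin{align*}
\rho_2(p_1,p_2)={}&\rho_1(p_1)\rho_1(p_2)\Big(e^{-2m(o_1-\iota_2)_+}+e^{-2m(o_2-\iota_1)_+}\Big)\\
&+\rho_1(p_1)\,\frac{\nu\,\br{b_1,d_2}\br{b_2,d_1}+(3-\nu)\,\br{b_1,b_2}\br{d_2,d_1}}{\br{b_1,d_1}\,\br{b_2,d_2}^3}.
\end{align*}
\end{cor}

\begin{proof}
No post of $p_1$ can occur while $p_2$ is open, so five itineraries have nonzero weight. In two of them one bar precedes the other, and these give the first line.

In the other three, $p_2$ sits inside one of the three crossings of $p_1$. The weight $1/\br{b_1,d_1}$ of that crossing is then replaced by $X/(\br{b_1,d_1}^2\br{b_2,d_2}^3)$. Here $X=\br{b_1,d_2}\br{b_2,d_1}$ if the crossing has the direction of $o_2-\iota_2$, and $X=\br{b_1,b_2}\br{d_2,d_1}$ otherwise. There are $\nu$ crossings of the first kind.
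\end{proof}

To sum over the chiralities, write $\Eb_k=e^{-2mb_k}$, $\Ed_k=e^{-2md_k}$, and
\[
E=(\Eb_1-\Ed_2)(\Eb_2-\Ed_1)+(\Eb_1-\Eb_2)(\Ed_2-\Ed_1),\qquad
Z=\frac{\mu(\Delta_1)\mu(\Delta_2)}{(\Eb_1+\Ed_1)(\Eb_2+\Ed_2)}.
\]
The two lines of Corollary \ref{cor:nested} sum to $2Z\big(\Eb_1\Ed_1+\Eb_2\Ed_2+\Ed_1(\Eb_2+\Ed_2)\big)$ and $3ZE(\Eb_1+\Ed_1)/(\Eb_1-\Ed_1)$, respectively. The covariance density of a nested pair is therefore
\[
2Z\Big(\Ed_1(\Eb_2+\Ed_2)+\frac{\Eb_1+2\Ed_1}{\Eb_1-\Ed_1}\,E\Big).
\]
Since $E>0$, nested bars are positively correlated, as non-nested ones are.

\section{Concluding remarks}

\begin{itemize}
\item Given its duration $T$, the path $f^m_{a,z}$ is a Brownian bridge. The density of $T$ is proportional to $e^{-m^2T/2}$ times the heat kernel from $a$ to $z$ at time $T$ (see \cite{PY} for last passage times). So Theorem \ref{thm:corr} also gives the Laplace transforms in $T$ of the factorial moment measures for Brownian bridges.

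\item The sum \eqref{eq:corr} has only nonnegative terms, but their number grows quickly with $n$. We do not know whether it has a form as compact as Corollary \ref{cor:perm} for general nested configurations.

\item Corollary \ref{cor:univ} and Theorem \ref{thm:coins} involve neither the drift nor the volatility. They could serve as tests, invariant under reparametrization, of whether a time series comes from a one-dimensional diffusion.
\end{itemize}

\section*{Appendix: Bridges are Exchangeable}

Let $P_t(x,y)$ be the transition density of the diffusion. For $t<T$, the law of the bridge on $[0,t]$ has density $P_{T-t}(f(t),z)/P_T(a,z)$ with respect to the law of the diffusion started at $a$. So the local extrema of the bridge in $[0,T)$ have distinct values.

A one-dimensional diffusion is symmetric with respect to its speed measure, so the reversed bridge is a bridge from $z$ to $a$. Hence $f-z$ changes sign at times arbitrarily close to $T$. It follows that $T$ is not a local extremum, and so $f$ is generic. It also follows that the walk $S_t$ of $f|_{[0,t]}$ equals $S$ for all $t$ close enough to $T$.

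For the unconditioned diffusion started at a grid level $h$, let $\eta_{h,h'}$ be the sub-probability law of the time of the first step of the walk, on the event that this step goes to $h'$. Let $k_h(t,dy)$ be the probability of being in $dy$ at time $t$ without having made a step. By the strong Markov property, the unconditioned diffusion satisfies
\[
\prob\big(S_t=(s_0,\dots,s_l),\ f(t)\in dy\big)=\big(\eta_{s_0,s_1}*\dots*\eta_{s_{l-1},s_l}*k_{s_l}(\cdot,dy)\big)(t).
\]
Convolution is commutative. So, for walks from $a$ to $z$, this measure depends only on the step counts. Integrating against $P_{T-t}(y,z)/P_T(a,z)$ and letting $t\uparrow T$ shows the same for the probability that the bridge has the walk $s$.

\end{document}
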